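\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Particle approximation of the quasi-stationary distribution of a diffusion: a short proof of the uniform estimates in a compact soft case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Journel and Monmarch\'e bounded the Wasserstein distance between a discrete-time Fleming--Viot type particle system and the quasi-stationary distribution of a softly killed diffusion on the torus. Their bound is a sum of three terms, one for the simulation time, one for the number of particles and one for the time step. We give a short proof of it, and of the underlying contraction of the particle system. The only results we quote are the Kantorovich--Rubinstein duality and the convergence rate of the empirical measure of an independent sample.
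\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $B$ be a $d$-dimensional Brownian motion, let $b$ be a $\mathcal C^1$ vector field on $\T^d=\R^d/\mathbb Z^d$, and let $Z$ solve
\begin{equation}\label{eq:sde}
\dd Z_t \ = \ b(Z_t)\,\dd t+\dd B_t\,.
\end{equation}
The process is killed at a Lipschitz rate $\lambda:\T^d\to[0,\infty)$, which means that its lifetime $T$ satisfies
\[
\mathbb P(T>t\mid Z)\ =\ \exp\Big(-\int_0^t\lambda(Z_s)\,\dd s\Big)\,.
\]
We write $\nu_*$ for its quasi-stationary distribution (QSD), the probability measure such that
\begin{equation}\label{eq:qsd}
Z_0\sim\nu_*\qquad\Rightarrow\qquad \mathcal Law(Z_t\mid T>t)=\nu_*\quad\text{for all }t\geqslant0\,.
\end{equation}
Its existence and uniqueness are classical (see \cite[Section 1.1]{JM}), and \eqref{eq:qsd} is the only property of $\nu_*$ that we use.

In \cite{JM}, Journel and Monmarch\'e approximate $\nu_*$ by $N$ particles which follow an Euler scheme of step $\gamma$ and are reborn from the population when they die. When $\lambda$ varies slowly enough, they show that this system contracts at a rate independent of $N$, and that its error at time $t$ splits into three terms, each depending on only one of $t$, $N$ and $\gamma$. These are Theorems~\ref{thm:contraction} and~\ref{thm:main} below, and the purpose of this note is to prove them more simply.

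Three observations make this possible. First, for a distance built on the Gaussian error function, the contraction of the Euler scheme follows from an exact computation. Second, a suitable centering of the test function removes the rebirth term from the transition kernel, so that deaths and rebirths need not be coupled. Third, the particle system can be compared directly with $\nu_*^{\otimes N}$, which it leaves almost invariant. No intermediate process is then needed between the algorithm and its target.

\bigskip

Section~\ref{sec:algo} describes the algorithm and states the theorems, and Section~\ref{sec:related} discusses earlier work. The two one-particle estimates are in Section~\ref{sec:basic}. They give Theorem~\ref{thm:contraction} in Section~\ref{sec:long}. The almost invariance of $\nu_*^{\otimes N}$ is shown in Section~\ref{sec:almost}, and Theorem~\ref{thm:main} follows in Section~\ref{sec:conclusion}.

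\subsection*{Notations and conventions}

The Euclidean distance, on $\R^d$ or on a flat torus, is written $|x-y|$. The diameter of $\T^d$ is $\sqrt d/2$. Functions on $\T^d$ are also viewed as periodic functions on $\R^d$, and $L_b$, $L_\lambda$ are Euclidean Lipschitz constants of $b$ and $\lambda$. Kernels act on functions to the right and on measures to the left, and $\mu f=\int f\,\dd\mu$. The empirical measure of $x\in\T^{dN}$ is $\pi(x)=\frac1N\sum_{i=1}^N\delta_{x_i}$.

Let $\rho$ be a distance on a compact space, and let $[f]$ denote the Lipschitz constant of $f$ with respect to $\rho$. The associated Wasserstein distance is
\begin{equation}\label{eq:duality}
\W_\rho(\mu,\nu)\ =\ \inf_{X\sim\mu,\,Y\sim\nu}\E\,\rho(X,Y)\ =\ \sup_{[f]\leqslant1}\,(\mu f-\nu f)\,,
\end{equation}
the second equality being the Kantorovich--Rubinstein duality \cite[Theorem 5.10]{Villani}. For the Euclidean distance we write $\W_1$. Given $\rho$ on $\T^d$, we equip $\T^{dN}$ with $\rho_N(x,y)=\sum_{i=1}^N\rho(x_i,y_i)$. By taking a product of couplings, and by matching $x_i$ with $y_i$, one gets respectively
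\begin{equation}\label{eq:tensor}
\W_{\rho_N}\Big(\bigotimes_{i=1}^N\mu_i,\bigotimes_{i=1}^N\nu_i\Big)\leqslant\sum_{i=1}^N\W_\rho(\mu_i,\nu_i)\,,
\qquad
\W_\rho\big(\pi(x),\pi(y)\big)\leqslant\frac{\rho_N(x,y)}N\,.
\end{equation}

\subsection{The algorithm and main results}\label{sec:algo}

Fix $\gamma>0$. The Euler kernel $K(x,\cdot)$ is the law $\mathcal N(x+\gamma b(x),\gamma I_d)$, projected on $\T^d$. A particle that lands at $z$ survives with probability $g(z)=e^{-\gamma\lambda(z)}$. If it dies, it tries again from a point drawn from a given probability measure $\mu$, until it survives a step.

Formally, take independent variables $X_0\sim K(x,\cdot)$, $X_1,X_2,\ldots\sim\mu K$, and $U_0,U_1,\ldots$ uniform on $[0,1]$. Let $H$ be the first index $k$ such that $U_k\geqslant 1-g(X_k)$, and let $Q_\mu(x,\cdot)$ be the law of $X_H$. The particle system of \cite{JM} is the Markov chain on $\T^{dN}$ with kernel $R=R_{N,\gamma}$ given by
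\[
R(x,\cdot)\ =\ \bigotimes_{i=1}^N Q_{\pi(x)}(x_i,\cdot)\,.
\]
We shall work with a closed formula for $Q_\mu$. Set
\[
Mf=K(gf)\,,\qquad q=1-M1\,,\qquad \Phi(\mu)f=\frac{\mu Mf}{\mu M1}=\frac{\mu Mf}{1-\mu q}\,.
\]
Thus $q(x)$ is the probability of dying in one step from $x$, and $\Phi(\mu)$ is the law after one step from $\mu$, conditionally on survival.

\begin{prop}\label{prop:formula}
For all $\mu\in\mathcal P(\T^d)$ and all bounded measurable $f$,
\[
Q_\mu f\ =\ Mf+q\,\Phi(\mu)f\,,\qquad\text{and}\qquad \mu Q_\mu=\Phi(\mu)\,.
\]
\end{prop}

The first theorem is the contraction of the particle system.

\begin{thm}[{\cite[Theorem 2]{JM}}]\label{thm:contraction}
One can find constants $c_1,c_2,\gamma_0,C>0$ and a distance $\rho$ on $\T^d$, equivalent to the Euclidean one, all determined by $b$ and $d$, with the following property. For $\gamma\in(0,\gamma_0]$, put
\begin{equation}\label{eq:kappa}
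\kappa\ =\ c_1-c_2L_\lambda e^{\gamma\|\lambda\|_\infty}\,.
\end{equation}
Then, for all $N\geqslant1$, $m\geqslant0$ and $\mu,\nu\in\mathcal P(\T^{dN})$,
\[
\W_{\rho_N}(\mu R,\nu R)\leqslant(1-\gamma\kappa)\,\W_{\rho_N}(\mu,\nu)\,,
\qquad
\W_1(\mu R^m,\nu R^m)\leqslant CN(1-\gamma\kappa)^m\,.
\]
\end{thm}

The main theorem is the error bound. Let
\[
\alpha(N)\ =\ \begin{cases}N^{-1/2}&\text{if }d=1\,,\\ N^{-1/2}\ln(1+N)&\text{if }d=2\,,\\ N^{-1/d}&\text{if }d>2\,.\end{cases}
\]

\begin{thm}[{\cite[Theorem 3]{JM}}]\label{thm:main}
Let $\gamma_0$ and $\kappa$ be as in Theorem~\ref{thm:contraction}. There is a constant $C'$, determined by $b$, $d$ and $\lambda$, such that the following holds for every $\gamma\in(0,\gamma_0]$ with $\kappa>0$ and every $N\geqslant1$. If $(\X_k)_{k\geqslant0}$ is a Markov chain with kernel $R_{N,\gamma}$ and any initial law $\mu_0$, then for all $t\geqslant0$,
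\[
\E\,\W_1\big(\pi(\X_{\lfloor t/\gamma\rfloor}),\nu_*\big)\ \leqslant\ C'\big(\sqrt\gamma+\alpha(N)+e^{-\kappa t}\big)\,.
\]
\end{thm}

Our distance and constants differ from those chosen in \cite{JM}. They are explicit, see \eqref{eq:constants} and \eqref{eq:final}.

The rate $\alpha(N)$ comes from independent sampling. As in \cite{JM}, we use the following case of \cite[Theorem 1]{FG}: there is $C_d$, depending only on $d$, such that for all $N\geqslant1$ and every probability measure $\nu$ on $[0,1]^d$,
\begin{equation}\label{eq:iid}
\int\W_1\big(\pi(x),\nu\big)\,\nu^{\otimes N}(\dd x)\ \leqslant\ C_d\,\alpha(N)\,.
\end{equation}
The same bound holds on $\T^d$, since the projection from the cube does not increase distances.

\subsection{Related works}\label{sec:related}

The closest work is \cite{JM}, whose results we number as in the arXiv version. We keep its strategy, which is to contract $\W_{\rho_N}$ and sum one-step errors. A contraction of this kind was obtained earlier by Cloez and Thai \cite{CT} on discrete spaces. Proposition~\ref{prop:formula}, and the averaging of the death probabilities in Section~\ref{sec:long}, are also in \cite{JM}.

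The rest is done differently. In \cite{JM}, the contraction of the Euler scheme is imported from \cite[Corollary 2.2]{MMS}, and is extended to $Q_\mu$ by a four-case coupling of two sequences of deaths and rebirths. Lemmas~\ref{lem:euler} and~\ref{lem:Q} replace these two steps. The error bound is then reached in \cite{JM} through a non-linear chain, a propagation of chaos estimate, the contraction of the non-linear flow in discrete and in continuous time, a comparison of these two flows, and the QSD of the Euler scheme. Here a single one-step estimate, Proposition~\ref{prop:almost}, takes their place. Those intermediate results are of independent interest, and we do not reprove them.

Each of our tools has a history. Coupling by reflection is due to Lindvall and Rogers \cite{LR}, and Eberle \cite{Eberle} combined it with concave distances to get contraction rates. Up to a factor, our $\rho$ is the total variation distance between two Gaussian laws, a cost that Kuwada and Sturm \cite{KS} introduced with a time-dependent variance. The Gaussian computation of Lemma~\ref{lem:euler} also underlies the total variation bounds for Euler schemes in \cite{DM,DBD}. We freeze the variance and read the computation as a one-step contraction. Centering a test function to linearize $\Phi$ is a standard device for Feynman--Kac models \cite{DelMoral}. Borghi \cite{Borghi} applies it to a bounded Wasserstein distance, together with a coupling of the deaths, in a finite-time study of a similar scheme. In Lemma~\ref{lem:Q} we apply it to the whole kernel $Q_\mu$. The telescoping sum of Section~\ref{sec:conclusion} is the usual perturbation argument for contracting Markov chains, see \cite{RS}.

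Finally, related uniform in time estimates are known without a smallness condition on $L_\lambda$. See \cite{Rousset,JR} for continuous-time particle systems tested against a fixed function, \cite{CSV} for conditioned laws in Wasserstein distance, and \cite{CCJS} for hard killing. These works do not address the time step of the particle scheme. Like \cite{JM}, we keep the condition $\kappa>0$ in Theorem~\ref{thm:main}.

\section{Proofs}

We begin with the formula for $Q_\mu$.

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
By independence, $\E[f(X_H)\one_{H=0}]=Mf(x)$ and, for $k\geqslant1$,
\[
\E[f(X_H)\one_{H=k}]\ =\ q(x)\,(\mu q)^{k-1}\,\mu Mf\,.
\]
Since $\mu q<1$, summing over $k$ gives the first identity. Integrating it against $\mu$ and using $\mu Mf=(1-\mu q)\Phi(\mu)f$ gives the second.
\end{proof}

\subsection{The basic estimates}\label{sec:basic}

Put $a=1+L_b$, let $\psi(r)=\int_0^re^{-au^2}\dd u$ for $r\in\R$, and set
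\begin{equation}\label{eq:constants}
\rho(x,y)=\psi(|x-y|)\,,\qquad \beta=e^{-ad/4}\,,\qquad \gamma_0=\frac1a\,,\qquad c_1=\frac\beta4\,,\qquad c_2=\frac2\beta\,.
\end{equation}
The function $\psi$ is odd, increasing, bounded by $1$ and concave on $[0,\infty)$, and $\beta\leqslant\psi'\leqslant1$ on $[0,\sqrt d/2]$. Hence $\rho$ is a distance on $\T^d$, and
\begin{equation}\label{eq:equiv}
\beta|x-y|\ \leqslant\ \rho(x,y)\ \leqslant\ \min(1,|x-y|)\,.
\end{equation}
In particular, if $[f]\leqslant1$ and $f$ has mean zero under some probability measure, then $\|f\|_\infty\leqslant1$. From now on $\gamma\leqslant\gamma_0\leqslant1$, the bracket $[\,\cdot\,]$ refers to $\rho$ on $\T^d$ and to $\rho_N$ on $\T^{dN}$, and
\[
\theta\ =\ 1-\gamma(\kappa+c_1)\ =\ 1-\frac{\beta\gamma}2+\frac{2\gamma L_\lambda}\beta\,e^{\gamma\|\lambda\|_\infty}\ >\ 0\,.
\]

\begin{lem}\label{lem:euler}
For every Lipschitz function $f$ on $\T^d$, $[Kf]\leqslant(1-\beta\gamma/2)\,[f]$.
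\end{lem}

\begin{proof}
Assume $[f]\leqslant1$. As $\psi$ is increasing, $f(z)-f(z')\leqslant\psi(|z-z'|)$ for all $z,z'\in\R^d$. Lift two points of $\T^d$ at distance $r$ to $x,y\in\R^d$ with $|x-y|=r$. The points $x'=x+\gamma b(x)$ and $y'=y+\gamma b(y)$ are at distance $r'\leqslant(1+\gamma L_b)r$.

Choose an origin and orthonormal coordinates in which $x'=-y'=(r'/2,0,\dots,0)$, and write $z^*=(-z_1,z_2,\dots,z_d)$. Let $\xi\sim\mathcal N(x',\gamma I_d)$, with density $\varphi$, so that $\xi^*\sim\mathcal N(y',\gamma I_d)$. The function
\[
w(z)\ =\ f(z)-f(z^*)-\psi(2z_1)
\]
satisfies $w(z^*)=-w(z)$. On $\{z_1>0\}$ we have $w(z)\leqslant0$ and $\varphi(z)\geqslant\varphi(z^*)$. Therefore $\E\,w(\xi)=\int_{z_1>0}w(z)(\varphi(z)-\varphi(z^*))\,\dd z\leqslant0$. With $G\sim\mathcal N(0,1)$, this reads
\[
Kf(x)-Kf(y)\ \leqslant\ \E\,\psi\big(r'+2\sqrt\gamma\,G\big)\ =\ \psi\Big(\frac{r'}{\sqrt{1+8a\gamma}}\Big)\,.
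\]
The equality holds because both sides vanish at $r'=0$ and have the same derivative in $r'$, by the Gaussian integral $\E\,e^{-a(r'+2\sqrt\gamma G)^2}=(1+8a\gamma)^{-1/2}e^{-ar'^2/(1+8a\gamma)}$.

Since $a\gamma\leqslant1$, we have $(1+\gamma L_b)^2(1+\gamma)^2\leqslant e^{2a\gamma}\leqslant1+8a\gamma$. Using $\psi'\geqslant\beta$ on $[0,r]$, and then $\psi(r)\leqslant r$ and $\gamma\leqslant1$, we obtain
\[
Kf(x)-Kf(y)\ \leqslant\ \psi\Big(\frac r{1+\gamma}\Big)\ \leqslant\ \psi(r)-\frac{\beta\gamma r}{1+\gamma}\ \leqslant\ \Big(1-\frac{\beta\gamma}2\Big)\psi(r)\,.\qedhere
\]
\end{proof}

The next lemma controls the dependence of $Q_\mu(x,\cdot)$ on both $x$ and $\mu$.

\begin{lem}\label{lem:Q}
For all $x,y\in\T^d$ and $\mu,\nu\in\mathcal P(\T^d)$,
\[
\W_\rho\big(Q_\mu(x,\cdot),Q_\nu(y,\cdot)\big)\ \leqslant\ \theta\,\Big((1-\nu q)\,\rho(x,y)+q(y)\,\W_\rho(\mu,\nu)\Big)\,.
\]
\end{lem}

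\begin{proof}
Let $[f]\leqslant1$. After adding a constant to $f$, we may assume $\Phi(\mu)f=0$. Then $\|f\|_\infty\leqslant1$ and $\mu Mf=0$, so that Proposition~\ref{prop:formula} gives
\begin{align*}
Q_\mu f(x)-Q_\nu f(y)\ &=\ Mf(x)-Mf(y)+q(y)\,\frac{\mu Mf-\nu Mf}{1-\nu q}\\
&\leqslant\ [Mf]\,\Big(\rho(x,y)+\frac{q(y)}{1-\nu q}\,\W_\rho(\mu,\nu)\Big)\,.
\end{align*}
By \eqref{eq:equiv}, $[g]\leqslant\gamma L_\lambda/\beta$ and $\max g\leqslant\min g+[g]$. Since $\min g=e^{-\gamma\|\lambda\|_\infty}$,
\[
[gf]\ \leqslant\ \max g+[g]\ \leqslant\ \Big(1+\frac{2\gamma L_\lambda}\beta\,e^{\gamma\|\lambda\|_\infty}\Big)\min g\,.
\]
Lemma~\ref{lem:euler} then yields $[Mf]\leqslant\theta\min g\leqslant\theta\,\nu M1=\theta(1-\nu q)$. We conclude by taking the supremum over $f$.
\end{proof}

\subsection{Long-time convergence}\label{sec:long}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
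Fix $x,y\in\T^{dN}$ and let $\bar q=\pi(y)q=\frac1N\sum_iq(y_i)$. Apply Lemma~\ref{lem:Q} to each pair $(x_i,y_i)$, with the measures $\pi(x)$ and $\pi(y)$. Summing over $i$ and using both parts of \eqref{eq:tensor},
\[
\W_{\rho_N}\big(R(x,\cdot),R(y,\cdot)\big)\ \leqslant\ \theta\Big((1-\bar q)\rho_N(x,y)+N\bar q\,\W_\rho\big(\pi(x),\pi(y)\big)\Big)\ \leqslant\ \theta\rho_N(x,y)\,.
\]
Hence, for every Lipschitz function $F$ on $\T^{dN}$,
\begin{equation}\label{eq:RF}
[RF]\ \leqslant\ \theta\,[F]\,.
\end{equation}
As $\theta\leqslant1-\gamma\kappa$, the first claim follows from \eqref{eq:duality}. The second follows by iteration, with $C=1/\beta$, because $\beta|x-y|\leqslant\rho_N(x,y)\leqslant N$ on $\T^{dN}$.
\end{proof}

\subsection{Almost invariance of the target}\label{sec:almost}

Time discretization enters the proof only through one Euler step started from $\nu_*$. Set $A=\|b\|_\infty+\sqrt d$ and $C_1=A(L_b+2L_\lambda)e^{\|\lambda\|_\infty}$.

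\begin{lem}\label{lem:step}
We have $\W_\rho(\Phi(\nu_*),\nu_*)\leqslant C_1\gamma^{3/2}$.
\end{lem}

\begin{proof}
Let $Z$ solve \eqref{eq:sde} with $Z_0\sim\nu_*$, lift it to $\R^d$, and let $Y=Z_0+\gamma b(Z_0)+B_\gamma$. For $s\leqslant\gamma$, both $\E|Z_s-Z_0|$ and $\E|Y-Z_0|$ are at most $A\sqrt\gamma$. Thus
\[
\E|Y-Z_s|\leqslant2A\sqrt\gamma\,,\qquad \E|Y-Z_\gamma|\leqslant L_b\int_0^\gamma\E|Z_s-Z_0|\,\dd s\leqslant AL_b\gamma^{3/2}\,.
\]
Let $[f]\leqslant1$ and $\nu_*f=0$. By \eqref{eq:equiv}, $f$ is bounded by $1$ and is $1$-Lipschitz for the Euclidean distance. By \eqref{eq:qsd}, $\E[f(Z_\gamma)\one_{T>\gamma}]=0$. Consequently,
\begin{align*}
\nu_*Mf\ &=\ \E\Big[f(Y)e^{-\gamma\lambda(Y)}-f(Z_\gamma)e^{-\int_0^\gamma\lambda(Z_s)\dd s}\Big]\\
&\leqslant\ \E|Y-Z_\gamma|+L_\lambda\int_0^\gamma\E|Y-Z_s|\,\dd s\ \leqslant\ A(L_b+2L_\lambda)\gamma^{3/2}\,.
\end{align*}
It remains to divide by $\nu_*M1\geqslant e^{-\|\lambda\|_\infty}$ and to take the supremum over $f$.
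\end{proof}

Write $\Pi=\nu_*^{\otimes N}$ and $\varepsilon_N=\int\W_\rho(\pi(x),\nu_*)\,\Pi(\dd x)$. By \eqref{eq:iid} and \eqref{eq:equiv}, $\varepsilon_N\leqslant C_d\,\alpha(N)$.

\begin{prop}\label{prop:almost}
We have $\W_{\rho_N}(\Pi R,\Pi)\leqslant N\gamma\,\big(\theta\|\lambda\|_\infty\varepsilon_N+C_1\sqrt\gamma\big)$.
\end{prop}

\begin{proof}
Consider the kernel $S(x,\cdot)=\bigotimes_iQ_{\nu_*}(x_i,\cdot)$, and let $[F]\leqslant1$. By \eqref{eq:tensor}, Lemma~\ref{lem:Q} with both points equal to $x_i$, and the bound $q\leqslant\gamma\|\lambda\|_\infty$,
\[
RF(x)-SF(x)\ \leqslant\ N\gamma\theta\|\lambda\|_\infty\,\W_\rho(\pi(x),\nu_*)\,.
\]
Moreover $\Pi S=\Phi(\nu_*)^{\otimes N}$ by Proposition~\ref{prop:formula}, so that $\Pi SF-\Pi F\leqslant NC_1\gamma^{3/2}$ by \eqref{eq:tensor} and Lemma~\ref{lem:step}. Integrate the first inequality against $\Pi$ and add the second.
\end{proof}

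\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\kappa>0$, we have $0<\theta\leqslant1-\gamma c_1$. Take $F(x)=\W_\rho(\pi(x),\nu_*)$, so that $\Pi F=\varepsilon_N$. The triangle inequality and \eqref{eq:tensor} give $[F]\leqslant1/N$, hence $[R^kF]\leqslant\theta^k/N$ by \eqref{eq:RF}. For $m\geqslant0$, the bound $\rho_N\leqslant N$ and Proposition~\ref{prop:almost} yield
\begin{align*}
\E\,F(\X_m)\ &=\ \Pi F+(\mu_0-\Pi)R^mF+\sum_{k=0}^{m-1}(\Pi R-\Pi)R^kF\\
&\leqslant\ \varepsilon_N+\theta^m+\frac\gamma{1-\theta}\big(\|\lambda\|_\infty\varepsilon_N+C_1\sqrt\gamma\big)\,.
\end{align*}
Here $\gamma/(1-\theta)\leqslant1/c_1$. For $m=\lfloor t/\gamma\rfloor$, we also have $\theta^m\leqslant e^{-\kappa\gamma m}\leqslant2e^{-\kappa t}$, because $\kappa\gamma\leqslant1/4$. Finally $\beta\W_1\leqslant\W_\rho$, and therefore
\begin{equation}\label{eq:final}
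\E\,\W_1\big(\pi(\X_{\lfloor t/\gamma\rfloor}),\nu_*\big)\ \leqslant\ \frac1\beta\left(\frac{C_1}{c_1}\sqrt\gamma+\Big(1+\frac{\|\lambda\|_\infty}{c_1}\Big)C_d\,\alpha(N)+2e^{-\kappa t}\right).
\end{equation}
This is the announced bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borghi}
G.~Borghi.
Convergence of replicator-mutator particle systems via bounded Wasserstein distance.
arXiv:2611.24472, 2026.

\bibitem{CCJS}
P.~Cardaliaguet, M.~Cirant, J.~Jackson and P.~E.~Souganidis.
Uniform in time weak convergence for a Fleming--Viot particle system with hard killing.
arXiv:2609.22561, 2026.

\bibitem{CSV}
N.~Champagnat, \'E.~Strickler and D.~Villemonais.
Uniform Wasserstein convergence of penalized Markov processes.
arXiv:2306.16051, 2023.

\bibitem{CT}
B.~Cloez and M.-N.~Thai.
Quantitative results for the Fleming--Viot particle system and quasi-stationary distributions in discrete space.
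\emph{Stochastic Process. Appl.}, 126:680--702, 2016.

\bibitem{DBD}
V.~De~Bortoli and A.~Durmus.
Convergence of diffusions and their discretizations: from continuous to discrete processes and back.
arXiv:1904.09808, 2019.

\bibitem{DelMoral}
P.~Del~Moral.
\emph{Feynman--Kac Formulae}.
Springer, New York, 2004.

\bibitem{DM}
A.~Durmus and \'E.~Moulines.
High-dimensional Bayesian inference via the unadjusted Langevin algorithm.
\emph{Bernoulli}, 25:2854--2882, 2019.

\bibitem{Eberle}
A.~Eberle.
Reflection couplings and contraction rates for diffusions.
\emph{Probab. Theory Related Fields}, 166:851--886, 2016.

\bibitem{FG}
N.~Fournier and A.~Guillin.
On the rate of convergence in Wasserstein distance of the empirical measure.
\emph{Probab. Theory Related Fields}, 162:707--738, 2015.

\bibitem{JM}
L.~Journel and P.~Monmarch\'e.
Convergence of a particle approximation for the quasi-stationary distribution of a diffusion process: uniform estimates in a compact soft case.
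\emph{ESAIM Probab. Stat.}, 26:1--25, 2022. arXiv:1910.05060.

\bibitem{JR}
L.~Journel and M.~Rousset.
The particle approximation of quasi-stationary distributions: concentration bounds in the uniform case.
arXiv:2412.15820, 2024.

\bibitem{KS}
K.~Kuwada and K.-T.~Sturm.
Monotonicity of time-dependent transportation costs and coupling by reflection.
\emph{Potential Anal.}, 39:231--263, 2013.

\bibitem{LR}
T.~Lindvall and L.~C.~G.~Rogers.
Coupling of multidimensional diffusions by reflection.
\emph{Ann. Probab.}, 14:860--872, 1986.

\bibitem{MMS}
M.~B.~Majka, A.~Mijatovi\'c and \L.~Szpruch.
Nonasymptotic bounds for sampling algorithms without log-concavity.
\emph{Ann. Appl. Probab.}, 30:1534--1581, 2020.

\bibitem{Rousset}
M.~Rousset.
On the control of an interacting particle estimation of Schr\"odinger ground states.
\emph{SIAM J. Math. Anal.}, 38:824--844, 2006.

\bibitem{RS}
D.~Rudolf and N.~Schweizer.
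Perturbation theory for Markov chains via Wasserstein distance.
\emph{Bernoulli}, 24:2610--2639, 2018.

\bibitem{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
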